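\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\ED}{E_{\mathrm D}}
\newcommand{\Fid}{\mathrm{Fid}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\oC}{\overline{C}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\title{Conference Key Agreement over Stabilizer States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$K$ users share copies of a stabilizer state and use local operations and public communication to agree on a secret key or, equivalently, to distill GHZ states. The capacity was recently found for networks of independent GHZ states, where measuring first is optimal. We prove a single-letter strong converse for every stabilizer state, which reduces to that capacity on GHZ networks. Measuring pairs of copies attains it for almost all stabilizer states of many users, for rings, for cluster states of even size, and for all states with a primitive symmetry group. No finite formula covers every stabilizer state: for each index coding problem we construct a stabilizer state whose capacity is the converse minus half the broadcast rate. It follows that comparing the capacity with a rational number is undecidable. On one of these states, measuring first is strictly suboptimal.
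\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $K$ users hold many copies of a pure entangled state and want one secret key known to all of them. They may operate locally, store quantum systems, and talk in public for as many rounds as they like (LOCC). The \emph{conference key capacity} $C$ is the best number of key bits per copy. Sun \cite{Sun} showed that it equals the best rate $\ED$ of GHZ states shared by all users. He also determined it for \emph{GHZ networks}, the tensor products of GHZ states on subsets $e$ of the users:
\begin{align}
C=\min_{\cP}\frac{\sum_e\big(r_e(\cP)-1\big)}{|\cP|-1}. \label{eq:sun}
\end{align}
Here and below $\cP$ is a partition of the users into at least two parts, and $r_e(\cP)$ counts the parts that meet $e$. This rate is achieved by measuring every qubit before any communication. GHZ networks are stabilizer states, and for three users they are the only ones, up to local unitaries and unentangled qubits \cite{BFG}. We ask what becomes of the formula, and of the optimality of measuring first, for arbitrary stabilizer states.

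A small instance shows that something changes. Let five users hold one qubit each of the graph state of a ring. The minimum cut gives $C\le1$, and measuring each qubit in a Pauli basis gives at most $1/2$. The state has no independent labels, so the converse of \cite{Sun} does not apply to it. We show that $C=5/8$, achieved when each user makes a Bell measurement on its qubits from two copies.

Two papers close to \cite{Sun} appeared shortly after it. Shekhar and Elkouss \cite{SE} and Ishihara, Roga and Takeoka \cite{IRT} bound the GHZ rate of an arbitrary state by asymptotic entanglement measures. They evaluate these for networks of bipartite states and, in \cite{SE}, for flagged mixtures of such networks. For networks of pure bipartite states, \cite{SE} also proves a strong converse. Dartois and Z\'emor \cite{DZ} computed the largest product overlap of CSS states with one qubit per party, the kind of quantity that a converse needs. We need it for all stabilizer states, all groupings of the qubits, and many copies.

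\subsection{Main results}

We attach to every stabilizer state a number $\oC$, defined by linear algebra on one copy, which equals \eqref{eq:sun} on GHZ networks. Theorem~\ref{thm:main} shows that an $L$-bit key from $N$ copies has fidelity at most $2^{N\oC-L}$, and that
\begin{align*}
C=\ED=\oC
\end{align*}
on several large classes of states. One class contains all GHZ networks. Another contains all but an exponentially small fraction of the stabilizer states of $K$ users with $q$ qubits each, and there the capacity is $qK/(2(K-1))$.

One would like the equality, or at least some finite formula, for every stabilizer state. Neither is possible. Theorem~\ref{thm:index} gives, for each index coding problem with broadcast rate $\beta$, a stabilizer state with
\begin{align*}
C=\ED=\oC-\beta/2.
\end{align*}
So $C<\oC$ occurs already for four users and, by a theorem of Yashfe \cite{Yashfe}, no algorithm compares the capacity of a stabilizer state with a rational number (Corollary~\ref{cor:undec}). Theorem~\ref{thm:first} shows that on one of these states quantum memory strictly increases the key rate.

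\subsection{The idea of the proofs}

As in \cite{Sun}, the converse compares a scheme with its run on a product state, which requires a bound on the overlap of the resource with product vectors. For a stabilizer state this overlap is a sum over the stabilizer group of a product of local functions. The Brascamp--Lieb inequality for finite groups \cite{Christ} bounds the sum, with a constant attained on a subgroup. The extremal subgroup then tells the users what to measure. They measure its local Pauli operators on each copy, and apply Bell sampling \cite{Montanaro} to the rest of two copies.

In Theorem~\ref{thm:index}, a group of users can read its part of the key only after solving an index coding problem in superposition. The overlap in the converse becomes the winning probability of a guessing game \cite{Riis}, whose exponent is the broadcast rate \cite{AHLSW}.

\section{Problem Statement and Main Results}\label{sec:model}

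The model is that of \cite{Sun}. Logarithms are to base $2$, and dimensions are over $\F_2$.

\emph{Resources.} User $k\in[K]$ holds $n_k\ge0$ qubits. Put $n_S=\sum_{k\in S}n_k$ and $n=n_{[K]}$. The tensor products $\sigma(s)$ of $I,X,Y,Z$ are indexed by $s\in E=\bigoplus_kE_k$, with $E_k=\F_2^{2n_k}$. Two of them commute exactly when their indices are orthogonal for the symplectic form, and $\perp$ refers to this form. A subspace $\Lambda$ is \emph{isotropic} if $\Lambda\subseteq\Lambda^\perp$. A \emph{stabilizer state} has density operator
\begin{align}
\psi=2^{-n}\sum_{s\in V}\pm\sigma(s),\qquad V=V^\perp,\quad\dim V=n. \label{eq:stab}
\end{align}
Let $\pi_S$ be the projection onto $E_S=\bigoplus_{k\in S}E_k$, and let $V_S=V\cap E_S$. The marginal $\psi_S$ is $2^{-H_S}$ times a projector, where $H_S=n_S-\dim V_S=H_{[K]\setminus S}$ is the entropy of the cut at $S$. Define
\begin{align}
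g(\cP)&=\frac n2-\max_{U\subseteq V}\Big(\dim U-\frac12\sum_{S\in\cP}\dim\pi_SU\Big), \label{eq:g}\\
\tau(\cP)&=\sum_{S\in\cP}H_S-g(\cP),\qquad\quad \oC(\psi)=\min_\cP\frac{\tau(\cP)}{|\cP|-1}, \notag
\end{align}
where $U$ runs over subspaces. We write $\cP_0$ for the partition into single users.

\emph{Operations.} A scheme applies finitely many rounds of LOCC to $\psi^{\otimes N}$. It produces a public transcript $F$ and keys $W_k\in\{0,1\}^L$, with law
\begin{align}
P_{FW}(f,w_1,\dots,w_K)=\Tr\Big[\psi^{\otimes N}\bigotimes_k\Gamma_{k,f,w_k}\Big]. \label{eq:effects}
\end{align}
The operators $\Gamma_{k,f,w}$ are positive, and the products in \eqref{eq:effects} sum to $I$. A scheme \emph{measures first} if each user begins by measuring its whole share of the $N$ copies and everything afterwards is classical. These measurements are arbitrary and may depend on public randomness.

\emph{Requirements.} A scheme has error $\varepsilon$ if the keys agree with probability at least $1-\varepsilon$ and $P_{FW_1}$ is within total variation distance $\varepsilon$ of $P_F$ times the uniform law. The capacity $C(\psi)$ is the supremum of the rates $L/N$ achievable with $\varepsilon\to0$, and $\ED(\psi)$ is the corresponding rate of $K$-user GHZ states. With $p(f,w)=P_{FW}(f,w,\dots,w)$, the \emph{fidelity} of a scheme is
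\begin{align*}
\Fid=2^{-L}\sum_f\Big(\sum_w\sqrt{p(f,w)}\Big)^2.
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align}
\sqrt{\Fid}\ \ge\ \sum_{f,w}\sqrt{p(f,w)P_F(f)2^{-L}}\ \ge\ \sum_{f,w}\min\{p(f,w),P_F(f)2^{-L}\}\ \ge\ 1-2\varepsilon. \label{eq:fideps}
\end{align}
The average fidelity of a distilled state with $L$ GHZ states is at most the fidelity of the keys obtained by measuring it, because $|\rho_{ij}|\le\sqrt{\rho_{ii}\rho_{jj}}$ for every state $\rho$.

\emph{Known results.} For every pure state $C=\ED$, and a zero-error $L$-bit key scheme extends to one that distills $L$ GHZ states exactly \cite[Lemma~3]{Sun}. A classical source $(Y_1,\dots,Y_K)$ has key capacity
\begin{align}
\min_\cP\frac{\sum_{S\in\cP}H(Y_S)-H(Y_{[K]})}{|\cP|-1} \label{eq:classical}
\end{align}
\cite{CN,CZ}, and among the minimizing partitions there is a unique finest one \cite{Chan15}. If the $Y_k$ are linear functions of a uniform vector, \eqref{eq:classical} is achieved with zero error at some finite blocklength \cite{Chan11}.

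\begin{theorem}[Capacity of stabilizer states]\label{thm:main}
On a stabilizer state $\psi$, every scheme has $\Fid\le2^{N\oC(\psi)-L}$, and
\begin{align*}
\min_\cP\frac{\frac12\sum_{S\in\cP}H_S}{|\cP|-1}\ \le\ C(\psi)=\ED(\psi)\ \le\ \oC(\psi).
\end{align*}
In each of the following cases $C=\oC$, and measuring first is optimal.
\begin{itemize}
\item[(i)] $\psi$ is a tensor product of GHZ states and of states with $g(\cP)\ge\frac12\sum_{S\in\cP}H_S$ for every $\cP$.
\item[(ii)] Each user holds $q\ge1$ qubits, every cut has entropy at least $q$, and $g(\cP_0)=qK/2$. Then $C=qK/(2(K-1))$. For $K\ge160$ this covers all but a fraction $9\cdot2^{-qK/16}$ of the stabilizer states with $q$ qubits per user.
\item[(iii)] $\psi$ is invariant under a primitive group of permutations of the users, that is, a transitive group that preserves no $\cP$ other than $\cP_0$. Then $C=\tau(\cP_0)/(K-1)$.
\item[(iv)] $K\ge3$, and $\psi$ consists of an arbitrary stabilizer state with $\tau(\cP_0)=t$ and of $m\ge(K-2)t$ copies of the cycle of $K$ Bell pairs. Then $C=(t+mK)/(K-1)$.
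\end{itemize}
In these cases there is an $N_0$ such that, for every multiple $N$ of $N_0$ and every $L$, the best fidelity is exactly $\min\{1,2^{NC-L}\}$, both for keys and for GHZ states.
\end{theorem}

\begin{example}[GHZ networks and cluster states]\label{ex:ghz}
Lemmas~\ref{lem:g} and~\ref{lem:overlap} below give $g(\cP)=1$ for a GHZ state that meets at least two parts, and $g(\cP)=0$ for one inside a part. Hence $\tau(\cP)=\sum_e(r_e(\cP)-1)$ on a GHZ network, and case (i) contains \eqref{eq:sun}. By Lemma~\ref{lem:g}, case (i) also allows stabilizer sources on four users of equal size with maximally mixed two-user marginals.

For a graph state, $H_S$ is the rank of the adjacency matrix between $S$ and its complement \cite{HEB}, which is positive if the graph is connected. In a rectangular grid with an even number of columns, the odd columns give a cut of rank $K/2$. So $g(\cP_0)=K/2$ by Lemma~\ref{lem:g}, and this cluster state has capacity $K/(2(K-1))$.
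\end{example}

An \emph{index coding problem} $\cI$ has $M$ messages $z=(z_1,\dots,z_M)$ and $R$ receivers. Receiver $r$ wants message $d(r)$ and knows the messages in a set $\kappa(r)\not\ni d(r)$. A \emph{code} is a map $\Enc:(\F_2^N)^M\to\F_2^\ell$ such that each $z_{d(r)}$ is a function of $\Enc(z)$ and $z_{\kappa(r)}$. The \emph{broadcast rate} $\beta(\cI)$ is the infimum of $\ell/N$ over all codes.

\begin{theorem}[Index coding]\label{thm:index}
For every index coding problem $\cI$, the stabilizer state $\psi_\cI$ of $R+3$ users defined in \eqref{eq:psiI} satisfies
\begin{align*}
C(\psi_\cI)=\ED(\psi_\cI)=\oC(\psi_\cI)-\tfrac12\beta(\cI),\qquad \oC(\psi_\cI)=25(M+R).
\end{align*}
\end{theorem}

One message and one receiver give $\beta=1$, and so a state of four users with $C<\oC$.

\begin{corollary}[No finite formula]\label{cor:undec}
No algorithm decides, given a stabilizer state $\psi$ with its division among users and a rational number $c$, whether $C(\psi)\ge c$.
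\end{corollary}

\begin{theorem}[Measuring first can fail]\label{thm:first}
There is a stabilizer state $\psi$ for which the supremum of the rates of schemes that measure first is strictly less than $C(\psi)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}: Converse}\label{sec:converse}

Section~\ref{sec:overlap} bounds the overlap of a stabilizer state with product vectors, and Section~\ref{sec:run} turns such a bound into a bound on the fidelity.

\subsection{An overlap inequality}\label{sec:overlap}

\begin{lemma}[Additivity and cuts]\label{lem:g}
The quantities $g(\cP)$ and $\tau(\cP)$ add under tensor products, and $H_A\le g(\cP)\le n/2$ for every union $A$ of parts of $\cP$.
\end{lemma}

\begin{proof}
Let $U\subseteq V\oplus V'$ have projection $U_1$ on $V$ and intersection $U_2$ with $V'$. Then $\dim U=\dim U_1+\dim U_2$. The space $\pi_SU$ projects onto $\pi_SU_1$ with $\pi_SU_2$ in the kernel, so $\dim\pi_SU\ge\dim\pi_SU_1+\dim\pi_SU_2$. Thus $U_1\oplus U_2$ is at least as good as $U$ in \eqref{eq:g}, which proves additivity. The choice $U=0$ gives $g\le n/2$. Finally,
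\begin{align*}
\sum_S\dim\pi_SU\ \ge\ \dim\pi_AU+\dim\pi_{A^c}U\ \ge\ 2\dim U-\dim V_{A^c}-\dim V_A\ =\ 2\dim U-n+2H_A,
\end{align*}
which gives $g\ge H_A$.
\end{proof}

\begin{lemma}[Product overlap]\label{lem:overlap}
If $\ket u=\bigotimes_{S\in\cP}\ket{u_S}$ with unit vectors $\ket{u_S}$, then $|\braket{u|\psi}|^2\le2^{-g(\cP)}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the maximum in \eqref{eq:g}. Steps 1 and 2 prove the case we need of the inequality of \cite{Christ}, by a doubling argument in the style of \cite{GN}.

\emph{Step 1: entropies.} For a random element $X$ of $V$, put $\Theta(X)=H(X)-\frac12\sum_SH(\pi_SX)$. Let $X,X'$ be independent copies of a maximizer, with value $\Theta^*$, and let $D=X+X'$. Then
\begin{align*}
2H(X)=H(D)+H(X|D),\qquad 2H(\pi_SX)\ge H(\pi_SD)+H(\pi_SX|D).
\end{align*}
Each conditional law of $X$ given $D$ has value at most $\Theta^*$, so $2\Theta^*\le\Theta(D)+\Theta^*$. Hence $D$ is a maximizer and, by induction, so is the sum of $2^j$ independent copies of $D$. Since $\Pr\{D=0\}>0$, these sums converge to the uniform law on a subspace. Therefore $\Theta^*=\gamma$.

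\emph{Step 2: functions.} Let $f_S\ge0$ be functions on $E_S$ with $\Sigma=\sum_{s\in V}\prod_Sf_S(\pi_Ss)>0$, and give $X$ the law proportional to the terms of this sum. By Step 1 and Jensen's inequality,
\begin{align*}
\log\Sigma&=H(X)+\sum_S\mathbb E\log f_S(\pi_SX)\\
&\le\gamma+\frac12\sum_S\big[H(\pi_SX)+\mathbb E\log f_S(\pi_SX)^2\big]\ \le\ \gamma+\frac12\sum_S\log\sum_{s\in E_S}f_S(s)^2.
\end{align*}

\emph{Step 3: the overlap.} Take $f_S(s)=|\bra{u_S}\sigma(s)\ket{u_S}|$. The Pauli operators are an orthogonal basis, so $\sum_sf_S(s)^2=2^{n_S}$. By \eqref{eq:stab}, $|\braket{u|\psi}|^2\le2^{-n}\Sigma\le2^{\gamma-n/2}=2^{-g(\cP)}$.
\end{proof}

Projecting each $\ket{u_S}$ onto the support of $\psi_S$ does not change $\braket{u|\psi}$. The projected vector has squared norm $2^{H_S}\bra{u_S}\psi_S\ket{u_S}$, so
\begin{align}
|\braket{u|\psi}|^2\ \le\ 2^{\tau(\cP)}\prod_{S\in\cP}\bra{u_S}\psi_S\ket{u_S}. \label{eq:compare}
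\end{align}
Summing over a product basis shows that $\tau(\cP)\ge0$.

\subsection{The product run}\label{sec:run}

The next lemma extends the fidelity bound proved for Bell networks in \cite{SE}. Its hypothesis concerns only vectors that are products over single users, which matters in Section~\ref{sec:index}.

\begin{lemma}[Fidelity bound]\label{lem:fid}
Suppose that states $\rho_S$, $S\in\cP$, and a number $t$ satisfy
\begin{align*}
|\braket{u|\psi^{\otimes N}}|^2\le2^t\prod_{S\in\cP}\bra{u_S}\rho_S\ket{u_S}
\end{align*}
for all $\ket u=\bigotimes_k\ket{u_k}$, where $\ket{u_S}=\bigotimes_{k\in S}\ket{u_k}$. Then every scheme on $\psi^{\otimes N}$ has $\Fid\le2^{t/(|\cP|-1)-L}$.
\end{lemma}

\begin{proof}
Put $r=|\cP|$ and
\begin{align*}
q_S(f,w)=\Tr\Big[\rho_S\bigotimes_{k\in S}\Gamma_{k,f,w}\Big],\qquad Q(f)=\prod_S\sum_wq_S(f,w).
\end{align*}
When the scheme runs on $\bigotimes_S\rho_S$, the number $Q(f)$ is the probability that the transcript is $f$ and the keys agree inside each part. So $\sum_fQ(f)\le1$. Expanding each $\Gamma_{k,f,w}$ in eigenvectors gives $p(f,w)\le2^t\prod_Sq_S(f,w)$, and H\"older's inequality gives $\sum_wp(f,w)^{1/r}\le(2^tQ(f))^{1/r}$. Now $p^{1/2}=(p^{1/r})^\alpha p^{1-\alpha}$ with $\alpha=r/(2r-2)\le1$. A second use of H\"older's inequality gives
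\begin{align*}
\Big(\sum_w\sqrt{p(f,w)}\Big)^2\ \le\ \big(2^tQ(f)\big)^{\frac1{r-1}}\,P_F(f)^{\frac{r-2}{r-1}},
\end{align*}
and a third bounds the sum over $f$ by $2^{t/(r-1)}$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:g} and \eqref{eq:compare}, applied to $\psi^{\otimes N}$, Lemma~\ref{lem:fid} holds with $t=N\tau(\cP)$ for every $\cP$. So $\Fid\le2^{N\oC-L}$, and \eqref{eq:fideps} gives $C\le\oC$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Achievability}\label{sec:achieve}

\subsection{Measuring two copies}

Call a subspace \emph{local} if it has the form $\Lambda=\bigoplus_k\Lambda_k$ with $\Lambda_k\subseteq E_k$. Given an isotropic local $\Lambda$, let user $k$ measure, on two copies, the Pauli operators indexed by a basis of
\begin{align*}
\cM_k=\{(a,b):\ a,b\in E_k\cap\Lambda^\perp,\ a+b\in\Lambda_k\}.
\end{align*}
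For $(a,b),(a',b')\in\cM_k$, the symplectic product of $a$ and $a'$ equals that of $b$ and $b'$, so these operators commute. Since $\dim\cM_k=2n_k$, they define a basis of the $2n_k$ qubits.

By \eqref{eq:stab}, the outcomes of the users in $S$ are uniform on an affine space, with one constraint for each dimension of $(V\oplus V)\cap\bigoplus_{k\in S}\cM_k$. The map $(a,b)\mapsto(a,a+b)$ identifies this intersection with $(V_S\cap\Lambda^\perp)\oplus(V_S\cap\Lambda)$. So, after a fixed shift, the outcomes form a linear source whose entropies per copy are
\begin{align*}
h_\Lambda(S)=n_S-\tfrac12\dim(V_S\cap\Lambda)-\tfrac12\dim(V_S\cap\Lambda^\perp).
\end{align*}
By \eqref{eq:classical}, the rate
\begin{align*}
C_\Lambda=\min_\cP\frac{T_\Lambda(\cP)}{|\cP|-1},\qquad T_\Lambda(\cP)=\sum_{S\in\cP}h_\Lambda(S)-h_\Lambda([K]),
\end{align*}
is achieved with zero error by measuring first. The choice $\Lambda=0$ is Bell sampling. It gives $h_0(S)=\frac12(n_S+H_S)$ and $T_0(\cP)=\frac12\sum_SH_S$, which proves the lower bound in Theorem~\ref{thm:main}.

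\begin{lemma}[The extremal measurement]\label{lem:star}
Among local subspaces, $\phi(\Lambda)=\dim(V\cap\Lambda)-\frac12\dim\Lambda$ has maximum $n/2-g(\cP_0)$ and satisfies $\phi(\Lambda^\perp)=\phi(\Lambda)$. It has a unique smallest maximizer $\Lambda^*$. This subspace is isotropic, and
\begin{align*}
h_{\Lambda^*}([K])=g(\cP_0),\qquad T_{\Lambda^*}(\cP_0)\ge\tau(\cP_0).
\end{align*}
\end{lemma}

\begin{proof}
The choices $\Lambda=\bigoplus_k\pi_{\{k\}}U$ and $U=V\cap\Lambda$ show that the maximum of $\phi$ equals the maximum in \eqref{eq:g}. Since $V=V^\perp$,
\begin{align}
\dim(V\cap\Lambda^\perp)=2n-\dim(V+\Lambda)=n-\dim\Lambda+\dim(V\cap\Lambda), \label{eq:dual}
\end{align}
so $\phi(\Lambda^\perp)=\phi(\Lambda)$. Because $V\cap(\Lambda+\Lambda')$ contains $(V\cap\Lambda)+(V\cap\Lambda')$,
\begin{align*}
\phi(\Lambda+\Lambda')+\phi(\Lambda\cap\Lambda')\ge\phi(\Lambda)+\phi(\Lambda').
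\end{align*}
Thus the maximizers are closed under intersection. The smallest one lies inside its own orthogonal complement, which is also a maximizer. By \eqref{eq:dual}, $h_{\Lambda^*}([K])=n/2-\phi(\Lambda^*)=g(\cP_0)$. The last claim follows from $h_\Lambda(\{k\})\ge H_{\{k\}}$.
\end{proof}

\begin{remark}[Entanglement of stabilizer states]
Apply Lemma~\ref{lem:star} with the parts of $\cP$ as users. Each outcome that occurs is a product vector with squared overlap $2^{-2g(\cP)}$ with $\psi^{\otimes2}$. So Lemma~\ref{lem:overlap} is tight on every even number of copies, and $g(\cP)$ is the regularized geometric measure of entanglement. For stabilizer states this is also the regularized relative entropy of entanglement \cite{HMMOV}. That a second copy can lower the geometric measure per copy was observed in \cite{ZCH}.
\end{remark}

\subsection{The four cases}

\begin{proof}[Proof of the equalities in Theorem~\ref{thm:main}]
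In each case we find $\Lambda$ with $C_\Lambda\ge\oC$.

(i) Take the operators of $Z$ type on each GHZ state and $\Lambda=0$ on each other factor. Then $T_\Lambda(\cP)\ge\tau(\cP)$ on every factor, and both sides are additive.

(ii) Take $\Lambda=0$. Every $\cP$ has
\begin{align*}
\frac{T_0(\cP)}{|\cP|-1}\ \ge\ \frac{q|\cP|}{2(|\cP|-1)}\ \ge\ \frac{qK}{2(K-1)}\ =\ \frac{\tau(\cP_0)}{K-1}.
\end{align*}
The fraction of states covered is bounded in Appendix~\ref{app:random}.

(iii) Take $\Lambda^*$. It is unique, so it is invariant under the group, and so is $h_{\Lambda^*}$. The unique finest partition attaining $C_{\Lambda^*}$ is then invariant, hence equal to $\cP_0$. Lemma~\ref{lem:star} gives $C_{\Lambda^*}\ge\tau(\cP_0)/(K-1)$.

(iv) Take $\Lambda^*$ on the given state and the operators of $Z$ type on the Bell pairs. Then $T_\Lambda(\cP_0)\ge t+mK=\tau(\cP_0)$. Any other $\cP$ cuts each cycle at least $|\cP|$ times. Its value is therefore at least $m(K-1)/(K-2)$, which is at least $(t+mK)/(K-1)$ by the assumption on $m$.

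Let $N_0$ be a blocklength at which $C_\Lambda$ is achieved with zero error. For a multiple $N$ of $N_0$, the users obtain $NC$ perfect key bits or GHZ states. Padding with zeros to length $L>NC$ gives fidelity $2^{NC-L}$, which meets the converse.
\end{proof}

\begin{example}[Rings and the Steane state]
Let each user hold one maximally mixed qubit, and let $\psi$ be invariant under a transitive group. Then $\Lambda^*$ is the same at every user: zero, or the line of $X$, $Y$ or $Z$. Hence
\begin{align*}
\tau(\cP_0)=\max\{K/2,d_X,d_Y,d_Z\},
\end{align*}
where $d_X$ is the dimension of the stabilizers made of $I$ and $X$ only, and likewise for $Y$ and $Z$.

On a ring, $d_Z=0$, and $d_X,d_Y\le2$ because those stabilizers solve a recurrence of order two. So every ring with $K\ge4$ falls under (ii) and has capacity $K/(2(K-1))$. For $K=5$, a Pauli basis $\Lambda$ on one copy gives the numerator $\dim(V\cap\Lambda)$ at $\cP_0$ in \eqref{eq:classical}. This is an integer at most $5/2$, so the rate is at most $1/2$, against the capacity $5/8$.

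The logical zero of the Steane code is cyclic of prime length $7$, with $(d_X,d_Y,d_Z)=(3,3,4)$. It falls under (iii), and $C=2/3$.
\end{example}

\section{Proof of Theorem~\ref{thm:index}}\label{sec:index}

The users are a sender $0$, the receivers $1,\dots,R$, and two further users $A$ and $B$. Write $G=\{0,\dots,R\}$. For $x\in\F_2^R$ and $y,z\in\F_2^M$, define states of $G$ by
\begin{align*}
\ket{z;x}=\ket z_0\otimes\bigotimes_{r=1}^R\ket{z_{\kappa(r)},\,z_{d(r)}+x_r}_r,\qquad
\ket{\Phi_{xy}}=2^{-M/2}\sum_z(-1)^{y\cdot z}\ket{z;x}.
\end{align*}
The $\ket{\Phi_{xy}}$ are orthonormal. With $m=16(M+R)$, put
\begin{align}
\ket\xi&=2^{-(M+R)/2}\sum_{x,y}\ket{\Phi_{xy}}_G\ket{x,y}_A\ket{x,y}_B,\notag\\
\ket{\psi_\cI}&=\ket\xi\otimes\big(\ket{\GHZ_{G\cup\{A\}}}\ket{\GHZ_{G\cup\{B\}}}\ket{\GHZ_{\{A,B\}}}\big)^{\otimes m}. \label{eq:psiI}
\end{align}
This is a stabilizer state, since Hadamard, CNOT and controlled-$Z$ gates prepare it. On $N$ copies we keep the notation, with each entry of $x,y,z$ in $\F_2^N$ and the normalizations adjusted.

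Let $\cP^*=\{G,\{A\},\{B\}\}$, and consider the network formed by one copy of the three GHZ states in \eqref{eq:psiI}. If $j$ parts of $\cP$ meet $G$ and $i$ parts do not, the numerator in \eqref{eq:sun} is at least $2j-2$, $2j$, $2j+1$ for $i=0,1,2$. So on this network
\begin{align}
\cP^*\text{ has value }3/2,\text{ and every other partition has value at least }5/3. \label{eq:gap}
\end{align}
Grouped by $\cP^*$, the state $\xi$ is $M+R$ GHZ states of three parties, so it has $\tau(\cP^*)=2(M+R)$ as in Example~\ref{ex:ghz}. By \eqref{eq:gap} and $\tau\ge0$,
\begin{align*}
\oC(\psi_\cI)=\tfrac32m+M+R=25(M+R).
\end{align*}

\subsection{Converse}

Call $\cT\subseteq(\F_2^N)^M$ \emph{decodable} if, on $\cT$, each $z_{d(r)}$ is a function of $z_{\kappa(r)}$. The following fact is known \cite{Riis,AHLSW}.

\begin{lemma}[Decodable sets]\label{lem:guess}
$M-\beta(\cI)=\sup\frac1N\log|\cT|$, over all $N$ and all decodable $\cT$.
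\end{lemma}

\begin{proof}
The largest fiber of a code is decodable and has at least $2^{MN-\ell}$ elements. Conversely, let $\cT$ be decodable with density $p$. All translates of $\cT^j$ are decodable for messages of $jN$ bits. A given point is missed by $\lceil jMN/p^j\rceil$ random translates with probability at most $e^{-jMN}$, so some such family covers all $2^{jMN}$ points. Naming a translate that contains $z$ is a code. Letting $j\to\infty$ gives $\beta N\le\log(1/p)$.
\end{proof}

Let $\Pi$ project onto the span of the $\ket{z;x}$. We claim that every product vector $\ket v=\bigotimes_{k\in G}\ket{v_k}$ on these registers satisfies
\begin{align}
|\braket{v|\Phi_{xy}}|^2\le2^{-\beta N}\|\Pi v\|^2. \label{eq:guess}
\end{align}
Write the squared coordinates of $v_r$ as $|v_r(z_{\kappa(r)},z')|^2=\nu_r(z_{\kappa(r)})\,q_r(z'|z_{\kappa(r)})$, with $q_r$ a conditional distribution. By the Cauchy--Schwarz inequality,
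\begin{align*}
|\braket{v|\Phi_{xy}}|^2\le\Big(\sum_z|v_0(z)|^2\prod_r\nu_r(z_{\kappa(r)})\Big)\Big(2^{-MN}\sum_z\prod_rq_r(z_{d(r)}+x_r|z_{\kappa(r)})\Big).
\end{align*}
The first factor is $\|\Pi v\|^2$. The second is the probability that, for uniform $z$, all receivers guess their messages from what they know, using independent randomness. For each value of that randomness they succeed on a decodable set. So Lemma~\ref{lem:guess} bounds the second factor by $2^{-\beta N}$, which proves \eqref{eq:guess}.

Let $a,b,c\in\F_2^{mN}$ be the labels of the three kinds of GHZ states, and let $\ket u$ be a product over all users. For $k\in G$ write $\ket{u_k}=\sum_{a,b}\ket{a,b}\ket{v_k^{ab}}$, and put $\alpha_{ab}=\|\Pi\bigotimes_kv_k^{ab}\|$. Then
\begin{align*}
|\braket{u|\psi_\cI^{\otimes N}}|&\le2^{-(3m+M+R+\beta)N/2}\sum_{a,b,c,x,y}\alpha_{ab}\,|u_A(a,c,x,y)|\,|u_B(b,c,x,y)|\\
&\le2^{-(3m+M+R+\beta)N/2}\,\|\alpha\|\,\|u_A\|\,\|u_B\|,
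\end{align*}
by \eqref{eq:guess} and the Cauchy--Schwarz inequality, first over $(c,x,y)$ and then over $(a,b)$. Here $\|\alpha\|^2=\bra{u_G}\Pi'\ket{u_G}$, where $\Pi'$ projects onto the span of the states $\ket{z;x}\ket{a,b}^{\otimes|G|}$. This projector and the identities of $A$ and of $B$ each have rank $2^{(2m+M+R)N}$. After normalizing these three operators, Lemma~\ref{lem:fid} holds for $\cP^*$ with
\begin{align*}
t=(3m+2M+2R-\beta)N=(2\oC-\beta)N.
\end{align*}
Hence $C\le\oC-\beta/2$.

\subsection{Achievability}

Take a code with $\ell\le MN$. On $N$ copies the users run it coherently, as in quantum network coding \cite{KLNR}.
\begin{itemize}
\item \emph{Pad.} User $A$ measures $\ell$ of its qubits from $\GHZ_{G\cup\{A\}}$ in the $X$ basis and announces the results. After a sign correction, $G$ shares $\ell$ GHZ states. Call their label $p$.
\item \emph{Broadcast.} The sender measures only $p+\Enc(z)$ and announces it. The result is uniform for every $z$, so the amplitudes are preserved. Each user of $G$ adds it to $p$, and then holds $\Enc(z)$ in superposition.
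\item \emph{Decoding.} Receiver $r$ computes $z_{d(r)}$ reversibly and adds it to its register $z_{d(r)}+x_r$, which becomes $x_r$.
\item \emph{Erasure.} The receivers measure their copies of $\Enc(z)$ and $z_{\kappa(r)}$ in the $X$ basis and announce the results. This multiplies each term by a known sign depending on $z$. The sender removes the sign, uncomputes $\Enc(z)$, and applies Hadamard gates, which leave it with $\ket y$.
\end{itemize}
What remains is a GHZ network. It has $(M+R)N$ edges of the form $\{k,A,B\}$ with $k\in G$, and all but $\ell$ of the $3mN$ original GHZ states. In \eqref{eq:sun}, the partition $\cP^*$ has value $N\oC-\ell/2$. By \eqref{eq:gap}, every other partition has value at least $\frac53(m-M)N\ge N\oC$. So $C\ge\oC-\ell/(2N)$, and the infimum over codes completes the proof of Theorem~\ref{thm:index}.

\subsection{Undecidability}

A function $h$ on the nonempty subsets of $[s]$ is \emph{almost entropic} if it is a limit of functions $T\mapsto H(X_i:i\in T)$ of finite random variables. These functions form a closed convex cone \cite{ZY}. Yashfe proved that no algorithm decides whether a given integer-valued $h$ is almost entropic \cite{Yashfe}. We encode this question in index coding, in the spirit of \cite{CG}.

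\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Put $h_*=h([s])$. We may assume $s\ge2$, $h_*>0$ and $0\le h(T)\le h_*$ for all $T$, since otherwise the answer is immediate. For each nonempty $T$ take a bundle $Z_T$ of $h(T)$ messages and a bundle $Z_T'$ of $h_*-h(T)$ messages. Impose the following rules for every $T$:
\begin{itemize}
\item $Z_T$ and $(Z_{\{i\}})_{i\in T}$ determine each other;
\item $(Z_T,Z_T')$ determines all messages.
\end{itemize}
A rule is imposed by adding, for each message to be determined and not already given, a receiver that knows the given bundles. We claim that $M-\beta\ge h_*$ exactly when $h$ is almost entropic.

Let $z$ be uniform on a decodable set of size at least $2^{(h_*-\delta)N}$. The second rule gives $(h(T)-\delta)N\le H(Z_T)\le h(T)N$, and the first gives $H(Z_{\{i\}}:i\in T)=H(Z_T)$. So if $M-\beta\ge h_*$, then $h$ is almost entropic by Lemma~\ref{lem:guess}.

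Conversely, let $(X_i)$ have rational probabilities and entropies within $\delta$ of $h$. Take its type class, of a large admissible length $N$. The projection of this class to $T$ has $2^{NH(X_T)+O(\log N)}$ elements, with fibers of equal size. So the projection of a sequence can be named with $h(T)N+\lceil3\delta N\rceil$ bits, and its place in the fiber with $(h_*-h(T))N+\lceil3\delta N\rceil$ bits. Keep the sequences for which the last $\lceil3\delta N\rceil$ bits of all these names take their most frequent joint value. Use the remaining bits as $Z_T$ and $Z_T'$. This gives a decodable set of size at least $2^{(h_*-O(\delta))N}$, with a constant depending only on $s$. Hence $M-\beta\ge h_*$.

By Theorem~\ref{thm:index}, $h$ is almost entropic exactly when $C(\psi_\cI)\ge25(M+R)-(M-h_*)/2$.
\end{proof}

Theorem~\ref{thm:first} is proved in Appendix~\ref{app:first}. The idea is that receivers who measure before hearing the sender are forced into a code that is nearly linear over $\F_2$, while some index coding problems need another characteristic.

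\section{Conclusion}

The capacity formula of GHZ networks extends to a single-letter strong converse for all stabilizer states. A measurement of two copies attains it on almost all states of many users and on the other classes of Theorem~\ref{thm:main}. Some hypothesis is necessary: over all stabilizer states the capacity problem is undecidable, and quantum memory can increase the key rate.

The undecidable family has unboundedly many users and qubits per user. We have not determined the capacity of every four-user stabilizer state, or of every graph state with one qubit per user. All results assume a pure resource and that every user wants the key.

\appendix

\section{Random stabilizer states}\label{app:random}

Let $n=qK$ with $K\ge160$, and let $V$ be uniform among the $\prod_{i=1}^n(2^i+1)$ subspaces with $V=V^\perp$. A given isotropic subspace of dimension $j$ lies in $\prod_{i=1}^{n-j}(2^i+1)$ of them, so it lies in $V$ with probability at most $2^{-jn+j(j-1)/2}$. A space $\Lambda$ of dimension $\lambda$ has at most $4\cdot2^{j(\lambda-j)}$ subspaces of dimension $j$. Therefore
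\begin{align}
\Pr\{\dim(V\cap\Lambda)\ge j\}\le4\cdot2^{-j(n-\lambda+j/2)}. \label{eq:union}
\end{align}

If $g(\cP_0)<n/2$, then Lemma~\ref{lem:star} gives a local $\Lambda$ with $1\le\lambda\le n$ and $\dim(V\cap\Lambda)>\lambda/2$. By \eqref{eq:union}, a given $\Lambda$ has this property with probability at most $4\cdot2^{-\lambda n/8}$. There are at most $(K4^q)^\lambda$ local subspaces of dimension $\lambda$, since each has a basis of vectors supported on single users.

If some cut has entropy less than $q$, then some set $S$ of $1\le s\le K/2$ users has $\dim V_S\ge j=q(s-1)+1$. Here $\lambda=2qs$, $j\ge s$ and $n-\lambda+j/2\ge q(K-2)/4\ge n/8$. So a given $S$ has this property with probability at most $4\cdot2^{-sn/8}$, and there are at most $K^s$ such sets.

Put $\eta=K4^q2^{-n/8}$, which is at most $2^{-n/16}\le2^{-10}$. The hypothesis of case (ii) fails with probability at most $8\sum_{i\ge1}\eta^i\le9\cdot2^{-n/16}$.

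\section{Proof of Theorem~\ref{thm:first}}\label{app:first}

We use the index coding problem $\cI$ of the non-Fano matroid \cite{DFZ,BKL}. Its seven messages are indexed by the nonzero vectors of $\{0,1\}^3$, regarded as vectors over $\F_3$. The words \emph{independent set}, \emph{basis} and \emph{circuit} (minimal dependent set) refer to these vectors. For each circuit and each of its elements there is a receiver that wants this element and knows the others.

The linear relations among the seven vectors form a space of dimension $4$ over $\F_3$. Writing the messages in ternary and broadcasting four corresponding combinations serves every receiver. So $\beta\le4$ and $C(\psi_\cI)\ge\oC-2$. We show that measuring first gives at most $\oC-2-\delta_0/2$, for a constant $\delta_0>0$.

We need the theorem of Gowers, Green, Manners and Tao \cite[Theorem~1.8]{GGMT}. For independent $X,Y$ in a finite vector space over $\F_2$, put $\Delta(X,Y)=H(X+Y)-\frac12H(X)-\frac12H(Y)$. Then there is a subspace $U$, identified with its uniform law, such that
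\begin{align}
\Delta(X,U)+\Delta(Y,U)\le11\,\Delta(X,Y). \label{eq:pfr}
\end{align}
Since $H(X+U)=H(X\bmod U)+\dim U\ge H(X)$, we also have
\begin{align}
2\Delta(X,U)=2H(X\bmod U)+\dim U-H(X)\ge H(X\bmod U). \label{eq:mod}
\end{align}

\emph{Step 1: a classical problem.} Fix the public randomness, and let $O_G,O_A,O_B$ be the measurement outcomes on $N$ copies. Their total correlation is $T=I(O_G;O_A)+I(O_GO_A;O_B)$. Public discussion does not increase the total correlation given the transcript, so a key with vanishing error has $2L(1-o(1))\le T$, on average over the public randomness \cite{CN}.

By the Holevo bound, the second term of $T$ is at most $(2m+M+R)N$, the number of qubits of $B$. Once $B$ is traced out, the registers $x,y$ of $A$ are classical, its register $c$ is independent of everything else, and $mN$ qubits remain. So the first term is at most $I(O_G;xy)+mN$. Hence
\begin{align}
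T\le2N\oC-H(xy|O_G). \label{eq:T}
\end{align}
Given $x,y$, the group $G$ holds $\Phi_{xy}$ and independent classical labels $a,b$. Conditioning on $a,b$ and refining the measurements does not increase $H(xy|O_G)$. To bound it from below, we may therefore assume that $O_G=(O_0,O)$, with $O=(O_1,\dots,O_R)$, comes from local rank-one measurements on $\Phi_{xy}$.

Apply the same measurements to $\ket{z;x}$ with uniform $z,x$. For fixed $x$ and outcome, the amplitudes in the two experiments, as functions of $y$ and of $z$, are Hadamard transforms of each other. So $(x,O_G)$ has the same law in both, and $H(y|xO_G)+H(z|xO_G)\ge7N$ by the entropic uncertainty relation \cite{MU}. Thus
\begin{align*}
H(xy|O_G)\ \ge\ H(x|O_G)+I(z;O_G)\ \ge\ H(x|O)+I(z;O).
\end{align*}
The last step holds because $O_0$ is generated from $z$ alone, so that $I(x;O_0|O)\le I(z;O_0|O)$.

From now on we work in the second experiment. There the $z_i$ and the $z'_r=z_{d(r)}+x_r$ are independent and uniform in $\F_2^N$, and $O_r$ is generated from $(z_{\kappa(r)},z_r')$ with private randomness. Suppose that
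\begin{align}
H(x|O)+I(z;O)\le(4+\delta)N. \label{eq:hyp}
\end{align}
By \eqref{eq:T}, it suffices to deduce $\delta\ge\delta_0$. Call a quantity \emph{small} if it is at most an absolute constant times $\delta N$.

\emph{Step 2: independent sets stay uniform.} Put $J=(x,O)$ and $e_r=H(z_r'|z_{\kappa(r)},O_r)$. Then $H(x|z,O)=\sum_re_r$, so \eqref{eq:hyp} gives
\begin{align*}
H(z|J)=H(z|O)+H(x|z,O)-H(x|O)\ge(3-\delta)N+\sum_re_r.
\end{align*}
Let $Q$ be a basis. Each message outside $Q$ is wanted by a receiver $r$ with $\kappa(r)\subseteq Q$, and $H(z_{d(r)}|z_Q,J)\le e_r$. Therefore
\begin{align*}
3N\ge H(z_Q|J)\ge(3-\delta)N+\sum_{r:\,d(r)\in Q}e_r.
\end{align*}
Every independent set extends to a basis, and every $\kappa(r)$ is independent. So for all receivers $r$ and all independent sets $Q$,
\begin{align}
e_r\le\delta N,\qquad H(z_Q|J)\ge(|Q|-\delta)N,\qquad I(z;O_r)=I(z_{\kappa(r)};O_r)\le\delta N. \label{eq:rigid}
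\end{align}

\emph{Step 3: circuits of size three are nearly linear.} Take such a circuit, and number its messages and its three receivers $1,2,3$, in any order, so that receiver $i$ wants $z_i$. We claim that there are binary matrices $\mathbf A,\mathbf B$, depending on $J$, such that
\begin{align}
H(z_1+\mathbf Az_2+\mathbf Bz_3\,|\,J)\text{ is small.} \label{eq:line}
\end{align}

Given $\theta=(z_3,O_1,O_2)$, the pairs $X=(z_1,z_2')$ and $Y=(z_1',z_2)$ are independent, and $X+Y=(x_1,x_2)$. By \eqref{eq:rigid}, $H(X|\theta)$ and $H(Y|\theta)$ are at least $(1-\delta)N$, and hence so is $H(x_1x_2|\theta)$. Also by \eqref{eq:rigid},
\begin{align*}
H(x_1x_2|O_1O_2)\le I(z_1z_2z_3;J)+e_1+e_2\le(1+3\delta)N.
\end{align*}
So both $I(z_3;x_1x_2|O_1O_2)$ and the average of $\Delta(X,Y)$ over $\theta$ are at most $4\delta N$.

For each $\theta$ take $U$ from \eqref{eq:pfr}. Let $U_2$ be its projection on the second coordinate, and let $U_0=\{v:(v,0)\in U\}$. With all entropies taken at this value of $\theta$, we have $\dim U_2\ge H(z_2)-H(Y\bmod U)$, so \eqref{eq:mod} gives
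\begin{align*}
\dim U_0=\dim U-\dim U_2\le2\Delta(Y,U)+H(z_1'|z_2).
\end{align*}
Choose a matrix $\mathbf A_\theta$ with $(\mathbf A_\theta v,v)\in U$ for all $v\in U_2$. The map $(v_1,v_2)\mapsto v_1+\mathbf A_\theta v_2$ sends $U$ into $U_0$. Hence
\begin{align*}
H(x_1+\mathbf A_\theta x_2)\le H(X\bmod U)+H(Y\bmod U)+\dim U_0,
\end{align*}
and the average over $\theta$ is small by \eqref{eq:pfr}, \eqref{eq:mod} and \eqref{eq:rigid}.

To remove the dependence of the matrix on $z_3$, draw $\tilde z_3$ afresh from the law of $z_3$ given $(x_1,x_2,O_1,O_2)$, and put $\mathbf A=\mathbf A_{(\tilde z_3,O_1,O_2)}$. Exchanging the indices $2$ and $3$ gives $\tilde z_2$ and $\mathbf B$ in the same way. With $\Omega=(O_1,O_2,O_3,\tilde z_2,\tilde z_3)$, the entropies $H(x_1+\mathbf Ax_2|\Omega)$ and $H(x_1+\mathbf Bx_3|\Omega)$ are small. Since the $O_i$ are independent given $z$,
\begin{align*}
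I(z;\Omega)\le\sum_{i=1}^3I(z;O_i)+I(z_3;x_1x_2|O_1O_2)+I(z_2;x_1x_3|O_1O_3),
\end{align*}
which is small too. Now put $\zeta=x_1+z_1+\mathbf Az_2+\mathbf Bz_3$. Then
\begin{align*}
\zeta&=z_1'+\mathbf Az_2+\mathbf Bz_3\\
&=(x_1+\mathbf Ax_2)+z_1+\mathbf Az_2'+\mathbf Bz_3\\
&=(x_1+\mathbf Bx_3)+z_1+\mathbf Az_2+\mathbf Bz_3'.
\end{align*}
So $\zeta$ has small entropy given $\Omega$ and any two of $z_1,z_2,z_3$. Apply the Shannon inequality
\begin{align*}
H(\zeta|\omega)\le H(\zeta|a,\omega)+H(\zeta|b,\omega)+I(a;b|\omega)
\end{align*}
first with $a=z_1$, $b=z_2$, $\omega=(z_3,\Omega)$, and then with $a=z_3$, $b=(z_1,z_2)$, $\omega=\Omega$. Both mutual informations are at most $I(z;\Omega)$, because the $z_i$ are independent. Hence $H(\zeta|\Omega)$ is small. Finally, $x_1$ is part of $J$, and $(\tilde z_2,\tilde z_3)$ is independent of $z$ given $J$. Fixing its best value for each $J$ gives \eqref{eq:line}.

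\emph{Step 4: characteristic two.} Name the messages $z_i$, $z_{ij}$ and $z_{123}$ after the supports of their vectors. Use \eqref{eq:line} on the circuits $\{ij,i,j\}$ and $\{123,ij,k\}$, where $\{i,j,k\}=\{1,2,3\}$. Fix a value of $J$ at which these six entropies are small, and so is the deficit $|Q|N-H(z_Q)$ of every independent set $Q$. Such a value exists because these quantities are nonnegative and their sum is small on average.

For linear functions of $z$, write $f\equiv f'$ if $H(f+f')$ is small. If $\sum_{i\in Q}\mathbf L_iz_i\equiv0$ with $Q$ independent, then this linear map has small rank, since its entropy is at least its rank minus the deficit of $Q$. Hence each term satisfies $\mathbf L_iz_i\equiv0$. The six relations read
\begin{align*}
z_{ij}\equiv\mathbf A_{ij}z_i+\mathbf A_{ji}z_j,\qquad z_{123}\equiv\mathbf D_kz_{ij}+\mathbf E_kz_k.
\end{align*}
They give three expressions for $z_{123}$ in terms of $z_1,z_2,z_3$. Comparing them term by term gives $\mathbf D_k\mathbf A_{ij}z_i\equiv\mathbf E_iz_i$, and so $\mathbf D_kz_{ij}\equiv\mathbf E_iz_i+\mathbf E_jz_j$. Adding over $k$ in characteristic two,
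\begin{align*}
\mathbf D_3z_{12}+\mathbf D_2z_{13}+\mathbf D_1z_{23}\equiv0.
\end{align*}
But $\{12,13,23\}$ is independent over $\F_3$. So $\mathbf D_3z_{12}\equiv0$, and then $z_{123}+\mathbf E_3z_3\equiv0$. Since $\{123,3\}$ is independent, this last map has small rank. Its rank is $N$, so $\delta$ is at least an absolute constant $\delta_0>0$. \qed

\end{document}
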